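\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[The exact range of absolute monotonicity]{The exact range of absolute monotonicity in Ramanujan's asymptotic formula for zero-balanced hypergeometric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be the beta function and $R$ the Ramanujan $R$-function. We find all $a,b,p>0$ for which
\[
Q_p(x)=\frac{1}{1-x}\left[\frac{B(a,b)F(a,b;a+b;x)}{p-\ln(1-x)}-1\right]
\]
is absolutely monotonic on $(0,1)$: this happens if and only if $p\le R(a,b)$ and $Q_p'(0)\ge0$. Wang, Yang and Zhao had obtained the sufficient condition $a+b\le1$, $2\le p\le R(a,b)$. We give the corresponding criterion for every derivative of $Q_p$, and extend it to a family of zero-balanced functions ${}_{q+1}F_q$. We also show that a question of Anderson, Vamanamurthy and Vuorinen has a positive answer exactly on and below a decreasing curve in the $(a,b)$-plane, in particular whenever $ab\le1/4$.
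\end{abstract}

\maketitle

\section{Introduction}

Let $a,b,c>0$ and $(a)_n=\Gamma(a+n)/\Gamma(a)$. The Gaussian hypergeometric function
\begin{equation*}
F(a,b;c;x)=\sum_{n=0}^\infty\frac{(a)_n(b)_n}{(c)_n}\frac{x^n}{n!},\qquad |x|<1,
\end{equation*}
is zero-balanced when $c=a+b$, and from now on $c$ always stands for $a+b$. Denote the beta function and the Ramanujan $R$-function by
\begin{equation*}
B=B(a,b)=\frac{\Gamma(a)\Gamma(b)}{\Gamma(a+b)},\qquad R=R(a,b)=-\psi(a)-\psi(b)-2\gamma,
\end{equation*}
where $\psi=\Gamma'/\Gamma$ and $\gamma=-\psi(1)$. Ramanujan's asymptotic formula reads
\begin{equation}
BF(a,b;a+b;x)=R-\ln(1-x)+O\big((1-x)\ln(1-x)\big),\qquad x\to1^-.\label{Raf}
\end{equation}
The relative error in \eqref{Raf} is measured by
\begin{equation*}
Q(a,b;x)=\frac1{1-x}\left[\frac{BF(a,b;a+b;x)}{R-\ln(1-x)}-1\right].
\end{equation*}
Anderson, Vamanamurthy and Vuorinen \cite[Appendix G]{AVV} asked the following question about it in 1997.

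\medskip
\noindent\textbf{Problem AVV.} \emph{Are all Maclaurin coefficients of $Q(a,b;x)$ non-negative when $a+b<1$?}
\medskip

The first results dealt with bounds and monotonicity. For $a=b=1/2$ we have $BF(a,b;a+b;x)=2\mathcal K(\sqrt x)$, where $\mathcal K$ is the complete elliptic integral of the first kind. In this case the sharp constant bounds for $Q$ are due to Qiu and Vamanamurthy \cite{QV} and to Alzer \cite{Alzer}. For $a+b=1$, the bounds were found by Wang, Chu and Qiu \cite{WCQ}, and the monotonicity by Yang and Chu \cite{YC}. In 2019, Wang, Chu and Zhang \cite{WCZ} obtained the next result.

\medskip
\noindent\textbf{Theorem A.} \emph{If $a+b\le1$, then $x\mapsto Q(a,b;x)$ is strictly increasing on $(0,1)$.}
\medskip

A function is absolutely monotonic on an interval if it is non-negative there together with all its derivatives. Write
\begin{equation*}
f(x)=BF(a,b;a+b;x)=\sum_{n=0}^\infty\beta_nx^n,\qquad \beta_0=B,\quad \beta_1=\frac{ab}{a+b}B,
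\end{equation*}
and for $p>0$ define $Q_p$ and its Maclaurin coefficients $\alpha_n$ by
\begin{equation}
Q_p(x)=\frac1{1-x}\left[\frac{f(x)}{p-\ln(1-x)}-1\right]=\sum_{n=0}^\infty\alpha_nx^n.\label{Qp}
\end{equation}
Thus $Q(a,b;x)=Q_R(x)$ when $R>0$. The first two coefficients are
\begin{equation}
\alpha_0=\frac{\beta_0}p-1,\quad\alpha_1=-\frac{\mathcal S(p)}{p^2},\quad\text{where}\quad\mathcal S(p)=p^2-(\beta_0+\beta_1)p+\beta_0.\label{S}
\end{equation}
The family $Q_p$ was studied in 2025 by Wang, Yang and Zhao, who solved Problem AVV by proving the following theorem \cite[Theorem 1]{WYZ}.

\medskip
\noindent\textbf{Theorem B.} \emph{If $a+b\le1$ and $2\le p\le R(a,b)$, then $Q_p$ is absolutely monotonic on $(0,1)$.}
\medskip

Necessary and sufficient conditions for absolute monotonicity are known for several other families, see \cite{TY,Zhao}. In 2026, Deng, Kou and Zhong \cite{DKZ} settled two conjectures from \cite{TY}. One of them concerns the function $1+(1-x)Q(1/2,1/2;x)$.

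\medskip
\noindent\textbf{Theorem C.} \emph{The coefficient of $x^n$ in $\mathcal K(\sqrt x)/\ln(4/\sqrt{1-x})$ is negative for all $n\ge3$.}

\begin{remark}
Theorem B is proved by induction from a recurrence for $\alpha_n$, and $p\ge2$ is needed to make the terms of that recurrence non-negative. To our knowledge, the cases $p<2$ and $a+b>1$ have remained open.
\end{remark}

We shall treat all $a,b,p>0$. In place of a recurrence we continue $Q_p$ to the slit plane $\Omega=\mathbb C\setminus[1,\infty)$. The condition $p\le R$ is easily seen to be necessary, and under it the argument has three steps.

\textbf{Step 1}: Using the hypergeometric differential equation, we prove an inequality for the boundary values of $f$. It implies that $Q_p$ has positive imaginary part on the upper edge of the cut.

\textbf{Step 2}: We deduce that, with $s=e^p-1$, $A=f(-s)$ and a density $\rho>0$,
\begin{equation}
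Q_p(z)=\frac{A}{z+s}+\int_0^\infty\frac{\rho(y)}{1+y-z}\,dy,\qquad\int_0^\infty\rho(y)\,dy=A-1.\label{rep}
\end{equation}

\textbf{Step 3}: We conclude that the even coefficients are positive, and that a non-negative odd coefficient is followed only by positive coefficients.

The splitting of a coefficient into a pole term and a moment, and the use of convexity of the moments to compare the two, occur in the proof of Theorem C in \cite{DKZ}, for the single triple $a=b=1/2$, $p=\ln16$. Ratios of Gaussian hypergeometric functions were recovered from their boundary values earlier, for example in \cite{DK}. The additional ingredients here are Step 1 for all $(a,b)$ with $R(a,b)>0$, and the second identity in \eqref{rep}, which makes numerical estimates of the initial coefficients unnecessary.

These steps lead to our main result.

\begin{theorem}\label{MT}
Let $a,b,p>0$.

$(i)$ $Q_p$ is absolutely monotonic on $(0,1)$ if and only if
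\begin{equation*}
p\le R\quad\text{and}\quad\mathcal S(p)\le0.
\end{equation*}
In this case $\alpha_n>0$ for all $n\ne1$.

$(ii)$ Let $k\ge0$ be an integer and let $m$ be the odd one of $k$ and $k+1$. Then $Q_p^{(k)}$ is absolutely monotonic on $(0,1)$ if and only if $p\le R$ and $\alpha_m\ge0$.

$(iii)$ Some derivative of $Q_p$ is absolutely monotonic on $(0,1)$ if and only if $\ln2<p\le R$.
\end{theorem}

The case $p=R$ gives the exact region in which the property asked for in Problem AVV holds.

\begin{theorem}\label{T-region}
There is a continuous, strictly decreasing bijection $\varphi$ of $(0,\infty)$, with $\varphi^{-1}=\varphi$, such that for $a,b>0$ the following statements are equivalent:

$(i)$ $Q(a,b;x)$ has a Maclaurin expansion with non-negative coefficients;

$(ii)$ $\mathcal S(R)=R^2-\dfrac{a+b+ab}{a+b}BR+B\le0$;

$(iii)$ $b\le\varphi(a)$.

\noindent They hold if $R\ge\pi^2/(\pi^2-6)=2.550\ldots$, in particular if $ab\le1/4$, and they fail if $R\le1$. Moreover, $1/\varphi(a)=\ln a+O(1)$ as $a\to\infty$.
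\end{theorem}

\begin{corollary}\label{C-range}
Let $b\le\varphi(a)$ and let $p_1$ be the smaller zero of $\mathcal S$. Then $Q_p$ is absolutely monotonic on $(0,1)$ if and only if $p_1\le p\le R$. If $ab\le1/4$, then $1<p_1<1+ab$.
\end{corollary}

\begin{remark}
The triangle $a+b\le1$ lies in the unbounded region $ab\le1/4$. So Corollary \ref{C-range} contains Theorem B, and replaces its lower bound $2$ by the best possible one, which is less than $5/4$.
\end{remark}

Steps 2 and 3 use only a few properties of $f$, and they also apply to series of higher order.

\begin{theorem}\label{T-gen}
Let $q\ge1$, and let $a_0,\dots,a_q,b_1,\dots,b_q>0$ satisfy
\begin{equation*}
\sum_{j=0}^qa_j=\sum_{j=1}^qb_j,\qquad a_0,a_q<1,\qquad b_j>\max\{a_{j-1},a_j\}\quad(1\le j\le q).
\end{equation*}
Define $Q_p$, $\alpha_n$ and $\mathcal S$ by \eqref{Qp} and \eqref{S} with
\begin{equation*}
f(x)=\sum_{n=0}^\infty\beta_nx^n,\qquad\beta_n=\frac{\Gamma(n+a_0)\cdots\Gamma(n+a_q)}{\Gamma(n+b_1)\cdots\Gamma(n+b_q)\,n!},
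\end{equation*}
and put $R=\lim_{x\to1^-}[f(x)+\ln(1-x)]$. Then statements $(i)$--$(iii)$ of Theorem \ref{MT} hold for all $p>0$. If $a_0a_q\le1/4$, then $Q_p$ is absolutely monotonic on $(0,1)$ whenever $1+a_0a_q\le p\le R(a_0,a_q)$.
\end{theorem}

\section{Proofs of Theorems \ref{MT}--\ref{T-gen}}

We first carry out the three steps and then derive the theorems. The facts about $B(a,b)$ and $R(a,b)$ that we need are proved in Section 3, which does not depend on this section.

Logarithms are principal. We call a holomorphic function $f$ on $\Omega$ \emph{admissible with constant} $R\in\mathbb R$ if it has the following properties.

(A1) $f>0$ on $(-\infty,1)$, $f(z)=O(1)$ as $z\to\infty$ in $\Omega$, and $f(z)+\ln(1-z)\to R$ as $z\to1$ in $\Omega$.

(A2) $f$ extends continuously from the upper half-plane to $(1,\infty)$.

(A3) The real functions $g$ and $h$ defined by
\begin{equation}
f(1+y+i0)=h(y)+(i\pi-\ln y)g(y),\qquad y>0,\label{gh}
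\end{equation}
satisfy $g(y)>0$ and $h(y)>Rg(y)$ for all $y>0$.

\subsection{Step 1: The boundary values}

\begin{proposition}[Step 1]\label{P-1}
If $a,b>0$ and $R(a,b)>0$, then $f(z)=BF(a,b;a+b;z)$ is admissible with constant $R(a,b)$.
\end{proposition}

\begin{proof}
Euler's integral
\begin{equation*}
f(z)=\int_0^1t^{b-1}(1-t)^{a-1}(1-zt)^{-a}\,dt
\end{equation*}
shows that $f$ is holomorphic on $\Omega$ and positive on $(-\infty,1)$. Also, $f$ solves
\begin{equation}
z(1-z)f''+[c-(c+1)z]f'-abf=0.\label{ode}
\end{equation}
Hence it continues analytically across $(1,\infty)$ from above, which gives (A2). Since $\infty$ is a regular singular point of \eqref{ode} with exponents $a,b>0$, we have $f(z)\to0$ as $z\to\infty$ in $\Omega$. For $z\in\Omega$ with $|1-z|<1$, formula \cite[(15.3.10)]{AS} states that
\begin{equation}
f(z)=\sum_{n=0}^\infty\frac{(a)_n(b)_n}{(n!)^2}\big[2\psi(n+1)-\psi(n+a)-\psi(n+b)-\ln(1-z)\big](1-z)^n.\label{log}
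\end{equation}
This completes (A1). As $\ln(1-z)=\ln y-i\pi$ at $z=1+y+i0$, it also shows that $g$ and $h$ extend analytically to $y=0$, with $g(0)=1$ and $h(0)=R$.

It remains to prove (A3). By \eqref{ode}, both $g$ and $h-g\ln y$ solve
\begin{equation}
\big[y(1+y)^cu'\big]'+ab(1+y)^{c-1}u=0,\qquad y>0.\label{odey}
\end{equation}
Put $w(y)=(1+y)^{c/2}g(y)$. Then \eqref{odey} gives
\begin{align*}
(yw')'&=\left[\frac{c(c-2)y}{4(1+y)^2}+\frac{c}{2(1+y)}-\frac{ab}{1+y}\right]w\\
&=\frac{2(a+b-2ab)+(a-b)^2y}{4(1+y)^2}\,w.
\end{align*}
The coefficient of $w$ is positive, because $R>0$ implies $a+b>2ab$ by Proposition \ref{P-R}$(i)$. Now $w(0)=1$, and $yw'$ vanishes at $0$. On any interval $(0,y_0)$ where $w>0$ we therefore have $w'>0$, so $w$ cannot have a first positive zero. It follows that
\begin{equation*}
w(y)>1\quad\text{and}\quad g(y)>0\qquad\text{for all }y>0.
\end{equation*}
By \eqref{odey}, the Wronskian of $g$ and $h-g\ln y$ is a constant multiple of $y^{-1}(1+y)^{-c}$. Letting $y\to0^+$ to find the constant, we get
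\begin{equation*}
h'g-hg'-\frac{g^2}{y}=-\frac1{y(1+y)^c}.
\end{equation*}
Consequently
\begin{equation*}
\frac{h(y)}{g(y)}=R+\int_0^y\left(1-\frac1{w(t)^2}\right)\frac{dt}t>R,
\end{equation*}
and (A3) follows.
\end{proof}

\subsection{Step 2: The integral representation}

\begin{proposition}[Step 2]\label{P-2}
Let $f$ be admissible with constant $R$, and let $0<p\le R$. Put $s=e^p-1$, $A=f(-s)$ and
\begin{equation*}
\rho(y)=\frac{h(y)-pg(y)}{y\left[(p-\ln y)^2+\pi^2\right]},\qquad y>0.
\end{equation*}
Then $\rho>0$, and \eqref{rep} holds for all $z\in\Omega\setminus\{-s\}$.
\end{proposition}

\begin{proof}
By (A3) we have $h-pg>(R-p)g\ge0$, so $\rho>0$.

Let $V(z)=p-\ln(1-z)$. The only zero of $V$ in $\Omega$ is $-s$, and $(1-z)V'(z)=1$. Thus the only singularity of $Q_p$ in $\Omega$ is a simple pole at $-s$ with residue $A>0$. By (A1), within $\Omega$,
\begin{equation}
(z-1)Q_p(z)=1-\frac{f(z)}{V(z)}\to
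\begin{cases}0&\text{as }z\to1,\\ 1&\text{as }z\to\infty.\end{cases}\label{lim}
\end{equation}
Since $V(1+y+i0)=p-\ln y+i\pi$, formula \eqref{gh} gives
\begin{equation*}
Q_p(1+y+i0)=\frac1y\left[1-g(y)-\frac{h(y)-pg(y)}{p-\ln y+i\pi}\right].
\end{equation*}
The imaginary part is $\pi\rho(y)$, and $Q_p(\bar z)=\overline{Q_p(z)}$. Hence
\begin{equation}
Q_p(1+y+i0)-Q_p(1+y-i0)=2\pi i\rho(y).\label{jump}
\end{equation}

Let $\mathcal C$ be the positively oriented boundary of $\{\xi\in\Omega:\varepsilon<|\xi-1|<N\}$, where $\varepsilon$ is small and $N$ is large. It consists of two circles and the two edges of the cut, and $Q_p$ is continuous up to each of them by (A2). The residue theorem gives
\begin{equation*}
\frac1{2\pi i}\int_{\mathcal C}Q_p(\xi)\,d\xi=A,\qquad
\frac1{2\pi i}\int_{\mathcal C}\frac{Q_p(\xi)}{\xi-z}\,d\xi=Q_p(z)-\frac A{z+s}.
\end{equation*}
Let $\varepsilon\to0$ and $N\to\infty$. In the first identity, the contributions of the small and the large circle tend to $0$ and $1$ by \eqref{lim}, and the edges contribute $\int_\varepsilon^N\rho(y)\,dy$ by \eqref{jump}. As $\rho>0$, it is integrable on $(0,\infty)$, with integral $A-1$. In the second identity, the contributions of both circles tend to $0$, and that of the edges tends to $\int_0^\infty\rho(y)(1+y-z)^{-1}dy$. This proves \eqref{rep}.
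\end{proof}

\subsection{Step 3: The signs of the coefficients}

\begin{proposition}[Step 3]\label{P-3}
Let $f$ be admissible with constant $R$, and let $0<p\le R$.

$(i)$ $\alpha_n>0$ for all even $n$.

$(ii)$ If $m$ is odd and $\alpha_m\ge0$, then $\alpha_n>0$ for all $n>m$.

$(iii)$ If $p\le\ln2$, then $\alpha_n<0$ for all odd $n$. If $p>\ln2$, then $\alpha_n>0$ for all large $n$.
\end{proposition}

\begin{proof}
The function
\begin{equation*}
M(\nu)=\int_0^\infty\left(\frac s{1+y}\right)^\nu\rho(y)\,dy
\end{equation*}
is finite, positive and convex on $[0,\infty)$. Expanding \eqref{rep} at $z=0$, we obtain
\begin{equation}
s^{n+1}\alpha_n=M(n+1)+(-1)^nA,\qquad M(0)=A-1.\label{an}
\end{equation}
Part $(i)$ is now clear.

Under the hypothesis of $(ii)$ we have $M(m+1)\ge A=M(0)+1$. For $n>m$, convexity then gives
\begin{equation*}
M(n+1)\ge M(0)+\frac{n+1}{m+1}\big[M(m+1)-M(0)\big]\ge A+\frac{n-m}{m+1}>A,
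\end{equation*}
so $\alpha_n>0$.

If $p\le\ln2$, then $s\le1$ and $M(\nu)\le M(0)<A$ for all $\nu\ge0$. If $p>\ln2$, then $s/(1+y)>1$ on the interval $(0,s-1)$, so $M(\nu)\to\infty$ as $\nu\to\infty$. Together with \eqref{an}, this proves $(iii)$.
\end{proof}

\subsection{Proof of Theorem \ref{MT}}

\begin{proof}
We begin with $(ii)$. Suppose that $Q_p^{(k)}$ is absolutely monotonic on $(0,1)$. Then $m!\,\alpha_m=Q_p^{(m)}(0^+)\ge0$. By Taylor's formula, $Q_p(x)\ge\sum_{n<k}\alpha_nx^n$ on $(0,1)$, so $Q_p$ is bounded below there. On the other hand,
\begin{equation*}
Q_p(x)=\frac{R-p+o(1)}{(1-x)[p-\ln(1-x)]}\qquad\text{as }x\to1^-,
\end{equation*}
which tends to $-\infty$ if $p>R$. Hence $p\le R$.

Conversely, suppose that $p\le R$ and $\alpha_m\ge0$. Then $R>0$, so $f$ is admissible by Proposition \ref{P-1}. Proposition \ref{P-3}$(i)$, $(ii)$ gives $\alpha_n\ge0$ for all $n\ge k$, with strict inequality for $n\ne m$. Proposition \ref{P-3}$(iii)$ gives $p>\ln2$. Thus the pole $-s$ lies outside the unit disk, and the series \eqref{Qp} converges to $Q_p$ on $(-1,1)$. Therefore $Q_p^{(k)}$ is absolutely monotonic on $(0,1)$.

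Part $(i)$ is the case $k=0$, in view of \eqref{S}. Part $(iii)$ follows from $(ii)$ and Proposition \ref{P-3}$(iii)$.
\end{proof}

\subsection{Proofs of Theorem \ref{T-region} and Corollary \ref{C-range}}

\begin{proof}[Proof of Theorem \ref{T-region}]
If $R>0$, then $(i)$ implies $(ii)$ by \eqref{S}, and $(ii)$ implies $(i)$ by Theorem \ref{MT}. If $R\le0$, then both fail. Indeed, $\mathcal S(R)\ge B>0$, and either $Q$ has a pole at $0$ or $Q(a,b;0)=B/R-1<0$.

Let $\eta=\pi^2/6-1$. In Section 3 we define a positive, continuous and symmetric function $T(a,b)$ and put $\Delta=R-1-1/T$. Propositions \ref{P-ST}--\ref{P-mono} give the following facts.

(a) $\mathcal S(R)\le0$ if and only if $\Delta\ge0$.

(b) $\Delta>0$ if $a+b\le1$, and $T\ge\eta$ if $a+b\ge1$.

(c) On the set $a+b\ge1$, $\Delta$ is strictly decreasing in each variable.

Fix $a>0$. By (b), and since $R\to\infty$ as $b\to0^+$, we have $\Delta(a,b)>0$ for small $b$. As $b\to\infty$, we have $\Delta<R\to-\infty$. By (b) and (c), the function $b\mapsto\Delta(a,b)$ has exactly one zero $\varphi(a)$, is positive before it and negative after it, and $a+\varphi(a)>1$. With (a), this shows that $(ii)$ and $(iii)$ are equivalent.

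The symmetry of $\Delta$ gives $\varphi(\varphi(a))=a$. If $a'>a$, then $\Delta(a',\varphi(a))<0$ by (c), so $\varphi(a')<\varphi(a)$. Thus $\varphi$ is a strictly decreasing bijection of $(0,\infty)$, and hence it is continuous.

By (b), $\Delta\ge0$ whenever $R\ge1+1/\eta=\pi^2/(\pi^2-6)$. This covers $ab\le1/4$, where $R\ge\ln16=2.772\ldots$ by Proposition \ref{P-R}$(ii)$. If $R\le1$, then $\Delta<0$. Finally, on the curve $b=\varphi(a)$,
\begin{equation*}
\frac1{\varphi(a)}-\psi(1+\varphi(a))-\psi(a)-2\gamma=R=1+\frac1T\in\left(1,1+\frac1\eta\right].
\end{equation*}
As $a\to\infty$, we have $\varphi(a)\to0$ and $\psi(a)=\ln a+o(1)$, whence $1/\varphi(a)=\ln a+O(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C-range}]
Since $\mathcal S(R)\le0$, the zeros of $\mathcal S$ are real and satisfy $0<p_1\le R\le p_2$. The first assertion now follows from Theorem \ref{MT}$(i)$. By Proposition \ref{P-ST},
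\begin{equation*}
0<(p_1-1)(p_2-1)=\mathcal S(1)=1-\beta_1<\frac{\pi^2}6ab.
\end{equation*}
If $ab\le1/4$, then $p_2-1\ge\ln16-1>\pi^2/6$, and so $0<p_1-1<ab$.
\end{proof}

\subsection{Proof of Theorem \ref{T-gen}}

Stieltjes representations of ${}_{q+1}F_q$ are studied in \cite{KS,KP}, and the existence of the limit $R$ is known, see \cite{BS}. We derive a representation in which (A3) can be seen directly.

\begin{proof}
We show that $f$ is admissible. The proof of Theorem \ref{MT} then applies, with this fact in place of Proposition \ref{P-1}.

Put $b_{q+1}=1$ and
\begin{equation*}
\delta_j=b_{j+1}-a_j\quad(0\le j\le q),\qquad\sigma_0=1-a_0,\qquad\sigma_j=b_j-a_j\quad(1\le j\le q).
\end{equation*}
These numbers are positive, and $\sum\delta_j=\sum\sigma_j=1$. Let $v=(v_0,\dots,v_q)$ and $u=(u_0,\dots,u_q)$ be independent random points of the standard simplex, with the Dirichlet densities $\prod v_j^{\delta_j-1}/\Gamma(\delta_j)$ and $\prod u_j^{\sigma_j-1}/\Gamma(\sigma_j)$. Write $\mathbb E$ for the expectation, and set
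\begin{equation*}
t_0=0,\qquad t_j=v_0+\dots+v_{j-1},\qquad\lambda=\sum_{j=1}^qu_jt_j\in(0,1).
\end{equation*}
We use the beta integral
\begin{equation*}
\int_t^\infty\frac{(x-t)^{\delta-1}}{\Gamma(\delta)}x^{-\mu-\delta}\,dx=\frac{\Gamma(\mu)}{\Gamma(\mu+\delta)}t^{-\mu}\qquad(\mu,\delta,t>0)
\end{equation*}
to integrate over $x_{q+1},x_q,\dots,x_1$ in turn. This verifies that
\begin{equation*}
\beta_n=\int_{1=x_0<x_1<\dots<x_{q+1}}x_{q+1}^{-n-1}\prod_{j=1}^qx_j^{-\sigma_j}\prod_{j=0}^q\frac{(x_{j+1}-x_j)^{\delta_j-1}}{\Gamma(\delta_j)}\,dx_1\cdots dx_{q+1}.
\end{equation*}
Substitute $x_{q+1}=1+y$ and $x_j=1+t_jy$. The Jacobian $y^q$ cancels against $\prod y^{\delta_j-1}=y^{-q}$, and we get
\begin{equation}
\beta_n=\int_0^\infty\mathbb E\Big[\prod_{j=0}^q(1+t_jy)^{-\sigma_j}\Big]\frac{dy}{(1+y)^{n+1}}
=\int_0^\infty\mathbb E\Big[\frac1{1+\lambda y}\Big]\frac{dy}{(1+y)^{n+1}}.\label{bn}
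\end{equation}
The second equality is the classical fact that, for $z_j>0$, the average of $(\sum u_jz_j)^{-1}$ over $u$ equals $\prod z_j^{-\sigma_j}$ (see \cite[Section 6.6]{Carlson}). Summing \eqref{bn}, we find for $0\le z<1$ that
\begin{equation}
f(z)=\mathbb E\int_0^\infty\frac{dy}{(1+\lambda y)(1+y-z)}=\mathbb E\,L\big(\lambda(1-z)\big),\qquad L(\xi)=\frac{\ln\xi}{\xi-1}.\label{mix}
\end{equation}
In particular, $\mathbb E[-\ln\lambda]\le\mathbb E\,L(\lambda)=\beta_0<\infty$.

The function $L$ is holomorphic on $\mathbb C\setminus(-\infty,0]$, is positive on $(0,\infty)$, and extends continuously to each side of $(-\infty,0)$. It satisfies $|L(\xi)|\le C\max\{1,-\ln|\xi|\}$ for an absolute constant $C$. By dominated convergence, \eqref{mix} continues $f$ to $\Omega$. The continuation is positive on $(-\infty,1)$, is bounded near $\infty$, and satisfies (A2). Since $L(\xi)+\ln\xi=\xi L(\xi)\to0$ as $\xi\to0$, (A1) holds with $R=\mathbb E[-\ln\lambda]$. The boundary values of \eqref{mix} give
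\begin{equation*}
g(y)=\mathbb E\Big[\frac1{1+\lambda y}\Big]>0,\qquad h(y)=\mathbb E\Big[\frac{-\ln\lambda}{1+\lambda y}\Big].
\end{equation*}
Both $-\ln\lambda$ and $1/(1+\lambda y)$ are strictly decreasing in $\lambda$, and $\lambda$ is not almost surely constant. Their covariance $h(y)-Rg(y)$ is therefore positive, which is (A3).

For the last assertion, note that $\lambda\le\lambda^*:=(1-u_0)(1-v_q)$. The two factors are independent and have beta distributions with parameters $(a_0,1-a_0)$ and $(a_q,1-a_q)$. So $\lambda^*$ has the distribution that the construction above assigns to the Gaussian function with parameters $(a_0,a_q)$. Mark the quantities belonging to that function with a star. Then $R\ge R^*=R(a_0,a_q)$, and $\beta_n\ge\beta_n^*$ by \eqref{bn}. For $1+a_0a_q\le p\le R^*$, Corollary \ref{C-range} and Theorem \ref{MT}$(i)$ yield
\begin{equation*}
\mathcal S(p)=p^2-(p-1)\beta_0-p\beta_1\le\mathcal S^*(p)\le0.
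\end{equation*}
Hence $Q_p$ is absolutely monotonic on $(0,1)$.
\end{proof}

\section{Inequalities for the beta function and Ramanujan $R$-function}

This section supplies the properties of $B$ and $R$ used above. We rely on three standard facts. The first two are the formulas
\begin{equation}
-\psi(x)-\gamma=\sum_{k=0}^\infty\left(\frac1{k+x}-\frac1{k+1}\right),\qquad
x\psi'(x)=\int_0^\infty\frac{t/x}{1-e^{-t/x}}e^{-t}\,dt\label{psi}
\end{equation}
for $x>0$ (see \cite[Sections 6.3 and 6.4]{AS}). They show that $\psi$ is increasing and strictly concave, and that $x\psi'(x)$ is decreasing and greater than $1$. The third is Chebyshev's sum inequality, in the following form.

\begin{lemma}\label{L-Ch}
Let $\mu_k,\nu_k>0$, and let $\{X_k\}$ and $\{\mu_k/\nu_k\}$ be non-decreasing. If the four series below converge, then
\begin{equation*}
\frac{\sum X_k\mu_k}{\sum\mu_k}\ge\frac{\sum X_k\nu_k}{\sum\nu_k}.
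\end{equation*}
\end{lemma}

First we estimate $R$.

\begin{proposition}\label{P-R}
Let $a,b>0$.

$(i)$ If $R>0$, then $a+b>2ab$.

$(ii)$ If $ab\le1/4$, then $R\ge\ln16$.

$(iii)$ If $c=a+b\le1$, then $R\ge4/c-4+\ln16$.
\end{proposition}

\begin{proof}
$(i)$ The functions $\phi_k(t)=t/(1+kt)$, $k\ge0$, are increasing and concave on $(0,\infty)$. By \eqref{psi},
\begin{equation*}
R=\sum_{k=0}^\infty\big[\phi_k(1/a)+\phi_k(1/b)-2\phi_k(1)\big].
\end{equation*}
If $1/a+1/b\le2$, then no term is positive, so $R\le0$.

$(ii)$ Since $x\psi'(x)$ is decreasing, $t\mapsto\psi(e^t)$ is concave. Hence $\psi(a)+\psi(b)\le2\psi(\sqrt{ab})\le2\psi(1/2)=-2\gamma-\ln16$.

$(iii)$ By the concavity of $\psi$,
\begin{equation*}
R\ge-2\psi\left(\frac c2\right)-2\gamma=\frac4c-2\psi\left(1+\frac c2\right)-2\gamma\ge\frac4c-2\psi\left(\frac32\right)-2\gamma,
\end{equation*}
and $2\psi(3/2)+2\gamma=4-\ln16$.
\end{proof}

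Second, we express $\mathcal S(R)$ through a weighted mean of the harmonic numbers $H_k=1+1/2+\dots+1/k$. For $k\ge1$ let
\begin{equation*}
\theta_k=k\beta_k=\frac{\Gamma(k+a)\Gamma(k+b)}{\Gamma(k)\Gamma(k+c)},\qquad
\omega_k=\frac{\theta_k}{k(k+c)}=\frac{\Gamma(k+a)\Gamma(k+b)}{k!\,\Gamma(k+c+1)}.
\end{equation*}
Then $\theta_{k+1}-\theta_k=ab\,\omega_k$, and $\theta_k\to1$ by Stirling's formula. So $\theta_k$ increases to $1$, as is well known (cf. \cite{ABRVV}), and
\begin{equation}
1-\theta_n=ab\sum_{k=n}^\infty\omega_k,\qquad0<\omega_k<\frac1{k^2}.\label{tail}
\end{equation}
Define
\begin{equation*}
X_k=H_k-1,\quad P_k=\frac{\omega_k}{\sum_{j\ge1}\omega_j},\quad T=\sum_{k=1}^\infty X_kP_k,\quad\Delta=R-1-\frac1T.
\end{equation*}
The function $T=T(a,b)$ is positive and symmetric, and it is continuous by the bound in \eqref{tail}.

\begin{proposition}\label{P-ST}
For $a,b>0$ we have $0<1-\beta_1<\pi^2ab/6$ and
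\begin{equation*}
\mathcal S(R)=-(1-\beta_1)T\Delta.
\end{equation*}
\end{proposition}

\begin{proof}
Since $\beta_1=\theta_1$, the bounds follow from \eqref{tail}. Let $x\to1^-$ in
\begin{equation}
f(x)+\ln(1-x)=B-\sum_{n=1}^\infty\frac{1-\theta_n}nx^n.\label{diff}
\end{equation}
By \eqref{Raf} and \eqref{tail}, we obtain
\begin{equation*}
B-R=\sum_{n=1}^\infty\frac{1-\theta_n}n=ab\sum_{k=1}^\infty H_k\omega_k=(1-\beta_1)(1+T).
\end{equation*}
Therefore
\begin{equation*}
\mathcal S(R)=R(1-\beta_1)-(R-1)(B-R)=(1-\beta_1)\big[1-(R-1)T\big],
\end{equation*}
as claimed.
\end{proof}

Third, we bound $T$ from below. Interchanging the order of summation shows that $\sum H_k/[k(k+1)]=\pi^2/6$. Thus
\begin{equation}
\sum_{k=1}^\infty\frac{X_k}{k(k+1)}=\frac{\pi^2}6-1=\eta>\frac58.\label{eta}
\end{equation}

\begin{proposition}\label{P-T}
$(i)$ If $c\ge1$, then $T\ge\eta$ and $T\ge2\eta(1-P_1)$.

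$(ii)$ If $c\le1$, then $T\ge c\eta$ and $\Delta>0$.
\end{proposition}

\begin{proof}
$(i)$ The sequence $k(k+1)\omega_k=\theta_k(k+1)/(k+c)$ is increasing. Apply Lemma \ref{L-Ch} with $\mu_k=\omega_k$ and $\nu_k=1/[k(k+1)]$. Summing over $k\ge1$ gives $T\ge\eta$ by \eqref{eta}. Summing over $k\ge2$ gives $T/(1-P_1)\ge2\eta$, because $X_1=0$ and $\sum_{k\ge2}\nu_k=1/2$.

$(ii)$ Apply Lemma \ref{L-Ch} with $\mu_k=\omega_k$ and $\nu_k=1/[k(k+c)]$. Since $c(k+1)\le k+c\le k+1$, we have $\sum X_k\nu_k\ge\eta$ and $\sum\nu_k\le1/c$. Hence $T\ge c\eta$. By Proposition \ref{P-R}$(iii)$,
\begin{equation*}
(R-1)T\ge\eta\big[4-(5-\ln16)c\big]\ge\eta(\ln16-1)>\frac58\cdot\frac74>1,
\end{equation*}
that is, $\Delta>0$.
\end{proof}

Part $(ii)$ and Proposition \ref{P-ST} give another proof of \cite[Lemma 2]{WYZ}, which says that $\mathcal S(R)<0$ for $a+b\le1$. Fourth, we prove the monotonicity of $\Delta$ in the rest of the quadrant.

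\begin{proposition}\label{P-mono}
If $a,b>0$ and $a+b\ge1$, then $\partial\Delta/\partial a<0$ and $\partial\Delta/\partial b<0$.
\end{proposition}

\begin{proof}
By symmetry it suffices to prove the first inequality, which reads
\begin{equation}
\frac{\partial T}{\partial a}<\psi'(a)T^2.\label{goal}
\end{equation}
We have $\partial\omega_k/\partial a=-\ell_k\omega_k$, where
\begin{equation*}
0<\ell_k=\psi(k+c+1)-\psi(k+a)<(1+b)\psi'(a).
\end{equation*}
This bound and \eqref{tail} justify termwise differentiation, which gives
\begin{equation}
\frac{\partial T}{\partial a}=\sum_{k=1}^\infty P_k\ell_k(T-X_k).\label{dT}
\end{equation}
Since $\partial\theta_1/\partial a=\theta_1[\psi(1+a)-\psi(1+c)]<0$, it also gives
\begin{equation}
\Lambda:=\sum_{k=1}^\infty P_k\ell_k=-\frac{\partial}{\partial a}\ln\frac{1-\theta_1}{ab}
=\frac1a+\frac{\partial\theta_1/\partial a}{1-\theta_1}<\frac1a<\psi'(a).\label{Lam}
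\end{equation}
Recall that $T\ge\eta>5/8$ by Proposition \ref{P-T}$(i)$. There are two cases.

\textbf{Case 1}: $a\le1$. Then $a\psi'(a)T\ge\psi'(1)\eta=(1+\eta)\eta>65/64$. As $X_k\ge0$, \eqref{dT} and \eqref{Lam} yield
\begin{equation*}
\frac{\partial T}{\partial a}\le T\Lambda<\frac Ta<\psi'(a)T^2.
\end{equation*}

\textbf{Case 2}: $a>1$. Each ratio
\begin{equation*}
\frac{\omega_{k+1}}{\omega_k}=\frac{(k+a)(k+b)}{(k+1)(k+a+b+1)}
\end{equation*}
increases with $a$, so $P_1$ decreases with $a$. At $a=1$ we have $\omega_k=1/[(k+b)(k+b+1)]$ and $P_1=1/(2+b)$. Hence $P_1\le1/(2+b)$, and by Proposition \ref{P-T}$(i)$,
\begin{equation*}
(1+b)P_1\le1-P_1\le\frac T{2\eta}<\frac45T.
\end{equation*}
It follows that $P_1\ell_1<\frac45T\psi'(a)$. Now $X_1=0$, $X_k\ge1/2$ for $k\ge2$, and $T>1/2$. So \eqref{dT} and \eqref{Lam} yield
\begin{equation*}
\frac{\partial T}{\partial a}\le\left(T-\frac12\right)\Lambda+\frac12P_1\ell_1<\left(\frac75T-\frac12\right)\psi'(a).
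\end{equation*}
Since $T^2-\frac75T+\frac12=(T-\frac7{10})^2+\frac1{100}>0$, we obtain \eqref{goal}.
\end{proof}

\section{Concluding remarks}

We have shown that, for all $a,b,p>0$, the absolute monotonicity of $Q_p$ on $(0,1)$ is decided by one condition at each endpoint: $Q_p'(0)\ge0$ at $x=0$, and $p\le R(a,b)$ at $x=1$. We close with four consequences and complements.

\begin{remark}
For $a=b=1/2$ we have $\mathcal S(p)=p^2-5\pi p/4+\pi$ and $R=\ln16$. Let $C=e^{p/2}>1$. By Corollary \ref{C-range}, the function
\begin{equation*}
x\mapsto\frac1{1-x}\left[\frac{\mathcal K(\sqrt x)}{\ln(C/\sqrt{1-x})}-1\right]
\end{equation*}
is absolutely monotonic on $(0,1)$ if and only if
\begin{equation*}
1.749\ldots=\exp\left(\frac{5\pi-\sqrt{25\pi^2-64\pi}}{16}\right)\le C\le4.
\end{equation*}
Theorem B covers $e\le C\le4$. By Theorem \ref{MT}$(iii)$, some derivative of this function is absolutely monotonic on $(0,1)$ if and only if $\sqrt2<C\le4$.
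\end{remark}

\begin{remark}
Theorem B does not extend to the whole square $0<a,b<1$. For $(a,b)=(1,1/2)$, the polynomial $\mathcal S(p)=p^2-8p/3+2$ has negative discriminant. Hence for all $(a,b)$ near this point, no $p>0$ makes $Q_p$ absolutely monotonic. Still, $R(1,1/2)=2\ln2>\ln2$, so for these $(a,b)$ only finitely many coefficients of $Q(a,b;x)$ are negative. By Proposition \ref{P-3}, they are $\alpha_1,\alpha_3,\dots,\alpha_m$ for some odd $m$.
\end{remark}

\begin{remark}
Let $b\le\varphi(a)$ and $p=R$. Formula \eqref{log} gives $Q_R(1^-)=ab$, so $\sum\alpha_k=ab$. By Theorem \ref{MT}$(i)$, for $n\ge0$ and $0<x<1$,
\begin{equation*}
\sum_{k=0}^{n+1}\alpha_kx^k<Q(a,b;x)<\sum_{k=0}^n\alpha_kx^k+\left(ab-\sum_{k=0}^n\alpha_k\right)x^{n+1}.
\end{equation*}
These bounds were derived in \cite[Section 4]{WYZ} for $a+b\le1$.
\end{remark}

\begin{remark}
The opposite sign is simpler. If $B\ge1$, then $-Q_p$ is absolutely monotonic on $(0,1)$ if and only if $p\ge B$. Necessity follows from $\alpha_0=B/p-1$. For sufficiency, use \eqref{diff} to write
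\begin{equation*}
-Q_p(x)=\frac{p-B+\sum_{n\ge1}(1-\theta_n)x^n/n}{p-(p-1)x-\sum_{n\ge2}x^n/[n(n-1)]}.
\end{equation*}
For $p\ge B\ge1$, the numerator has non-negative coefficients. So does the reciprocal of the denominator, by the geometric series, which converges on $[0,1)$.
\end{remark}

\end{document}
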